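# Resonant perturbation theory for the deformed spherical billiard

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the resonant levels of a billiard bounded by the smoothly deformed sphere $r=1+\epsilon\rho(\omega)$, in any dimension $d\ge2$ and for any family of inscribed polygons. When $\epsilon$ is bounded by some negative power of the wavenumber $k$, the Dirichlet levels are obtained to all orders, with multiplicities, and the resonance zone holds no others. An explicit matrix gives the energies with error $O(k^2\epsilon^2+k^{-2})$, even if the deformation spans many wavelengths. For bounded $k^2\epsilon$ we diagonalize this matrix. Each resonant multiplet becomes a band governed by a Hill equation on the great circles. In three dimensions this yields explicit quantization conditions whose error is $k$ times smaller than the mean level spacing.

## Preface

A ray in a spherical billiard stays in a plane through the center. At special angular momenta it closes into a regular polygon with $q$ vertices that winds $p$ times. A deformation of size $\epsilon$ strongly mixes the states near such a family once $k^2\epsilon\gtrsim1$.

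Prange, Narevich and Zaitsev [1, 2] described this mixing for the circle by solving Bogomolny's equation [3] in powers of $\sqrt\epsilon$. Their theory is formal, and its working formulas require $k\epsilon^{3/2}\ll1$. For the sphere, Zaitsev treats only the diameter, with $k\epsilon\ll1$, and reports the higher resonances as unsolved ([1], Sec. 2.5.4).

We solve that problem for smooth $\rho$, starting from the Helmholtz equation itself.

- Theorem 1 (Sec. 2.6) covers every polygon in every dimension, for $\epsilon\le k^{-2\delta}$ with arbitrary $\delta>0$. It includes error bounds and completeness.
- Theorems 2 and 3 (Secs. 3.3 and 3.4) solve the resulting effective problem for bounded $k^2\epsilon$. They describe the motion of the orbital plane, which has no counterpart in the circle.

Chapter 1 collects the tools. Chapter 2 constructs the transfer operator and averages it over the polygon. Chapter 3 separates the motion within the plane from the precession of the plane. Chapter 4 states what remains open.

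# 1. Introductory chapter: Multiplets and operators on the sphere

We first identify the unperturbed levels that resonate, and then set up a calculus for expanding around them.

Throughout, $\rho$ is a smooth real function on $\mathbb S=S^{d-1}$, and $\Omega=\{r<1+\epsilon\rho(\omega)\}$. We fix $0<\delta<1$ and coprime integers with $0<p/q<1/2$, and put
$$\alpha=\cos(\pi p/q),\qquad \gamma=\sin(\pi p/q).$$
All wavenumbers are of the order of a large parameter $K$, and $0\le\epsilon\le K^{-2\delta}$. Constants may depend on $d,\rho,p,q,\delta$ and the order of expansion.

## 1.1 Resonant chains

Let $P_l$ project on the spherical harmonics $\mathcal Y_l$ of degree $l$. The operator $\Lambda=(-\Delta_{\mathbb S}+(d-2)^2/4)^{1/2}$ equals $\mu_l=l+(d-2)/2$ on $\mathcal Y_l$.

Write the Hankel functions as $H^\pm_\mu(x)=M_\mu(x)e^{\pm i\theta_\mu(x)}$. Then $M^2\theta'=2/\pi x$, and $\theta_\mu=\pi(n-\frac12)$ at the $n$th zero of $J_\mu$. For $\mu/x$ in a compact part of $(0,1)$, Debye's expansion [4] reads
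$$\theta_\mu(x)=\sqrt{x^2-\mu^2}-\mu\arccos(\mu/x)-\pi/4+O(1/x).\tag{1}$$
The remainder has an asymptotic series in $1/x$ that may be differentiated.

A *chain* consists of the multiplets $(l,n)$ with a common value of
$$\nu=n-\tfrac12+\tfrac pq\mu_l .$$
Its members differ by multiples of $(q,-p)$. Let $\mathcal Y^\nu$ be the sum of all $\mathcal Y_l$ in the corresponding class of $l$ modulo $q$. The wavenumbers of the chain are $k(\mu_l)$, where $k(\mu)$ solves
$$\theta_\mu(k)+\pi\tfrac pq\mu=\pi\nu .\tag{2}$$
By (1), $k(\mu)$ has a nondegenerate maximum $k_*$ at a point $\mu_*$, with
$$k_*=\pi(\nu+\tfrac14)/\gamma+O(K^{-1}),\qquad \mu_*=\alpha k_*+O(K^{-1}).$$

Set $\eta=\mu-\mu_*$ and $\mu/k=\cos(\pi p/q-t)$. The leading terms of (1) give $k_*/k=1+t^2/2-\alpha t^3/3\gamma+\cdots$ and $\eta/k_*=\gamma t-\alpha t^2+\cdots$. The remainder in (1) changes the Taylor coefficients by relative amounts $O(K^{-2})$. Hence
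$$\kappa(\mu)\equiv k_*^2-k(\mu)^2=\frac{\eta^2}{\gamma^2}+\kappa_3\frac{\eta^3}{\mu_*}+O\Big(\frac{\eta^2+\eta^4}{K^2}\Big),\qquad \kappa_3=\frac{4\alpha^2}{3\gamma^4}.\tag{3}$$

Let $P$ project on the part of $\mathcal Y^\nu$ with $|\eta|\le\sigma k_*$, where $\sigma$ is small and fixed. The *effective Hamiltonian* of the chain is the finite matrix
$$\mathsf H=P\,[\kappa(\Lambda)+2\lambda\rho]\,P,\qquad\lambda=k_*^2\epsilon .\tag{4}$$
We denote its eigenvalues on the range of $P$ by $z_1\le z_2\le\cdots$.

## 1.2 Operators on the surface of section

Put $h=1/k$ and $y=h\Lambda-\alpha$. Let $\Psi$ be the semiclassical pseudodifferential operators of order zero on $\mathbb S$, microlocalized in a compact part of $0<|\xi|<1$ and smooth in $\epsilon$.

We use the standard calculus [5]. The class $\Psi$ is an algebra of uniformly bounded operators. It is closed under adjoints and under multiplication by $\rho$ or by symbols in $h\Lambda$. Together with $X$ and $X'$ it contains
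$$k[X,X'],\qquad k[\rho,X],\qquad[\Lambda,X],\qquad e^{it\Lambda}Xe^{-it\Lambda}.$$
Every member of $\Psi$ met below is built by these operations from $\rho$ and symbols $f(h\Lambda,h)$. Therefore $h\partial_h$ maps it into $\Psi$ again.

Give weight 1 to $y$ and $h$, and weight 2 to $\epsilon$. Let $\mathcal F^w$ consist of finite sums of terms $\epsilon^ih^jy^nX$, with $X\in\Psi$ and total weight at least $w$. Since $[y,X]\in h\Psi$,
$$\mathcal F^{w}\mathcal F^{w'}\subset\mathcal F^{w+w'},\qquad ik[\mathcal F^{w},\mathcal F^{w'}]\subset\mathcal F^{w+w'-1}.\tag{5}$$
An operator microlocalized away from $|\xi|=\alpha$ lies in every $\mathcal F^w$. For this reason we do not display cut-offs in $h\Lambda$.

Choose a scale $b$ with $h+\sqrt\epsilon=O(b)$ and $b=O(K^{-\delta/2})$, and put $m=(1+y^2/b^2)^{1/2}$. Split $X\in\mathcal F^w$ into parts $X_j$ that raise $l$ by $j$. Repeated commutators with $\Lambda$ give, for every $n$,
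$$\|X_jP_l\|\le C_n(1+|j|)^{-n}(1+|y_l|)^{-n}(bm_l)^w.$$
Also $|m^s_{l+j}/m^s_l-1|\le C(1+|j|)^{s+1}h/bm_l$ for $s\ge0$. Summing over $j$, we obtain
$$\|m^sXc\|\le Cb^w\|m^{s+w}c\|,\qquad \|k[m^s,X]m^{-s}\|\le C\ \text{ if }w\ge2.\tag{6}$$

A family of vectors $c$ is *localized* if $\|m^sc\|=O(1)$ for every $s$. All expansions will stop at a finite order $N'$. An error is *negligible* if it can be made $O(K^{-N})$, for any prescribed $N$, by taking $N'$ large. The sign $\approx$ means equality up to such an error, and for operators it refers to their action on localized vectors.

## 1.3 Products of exponentials

Let $\mathfrak g$ consist of the $X\in\mathcal F^2$ with $X-X^*\in h\Psi$. It is a Lie algebra with bracket $ik[X,X']$. By (5), each bracket raises the weight.

For a bounded path $X(t)$ in $\mathfrak g$, $0\le t\le1$, let $\dot G=ikXG$ and $G(0)=1$. Both $k(X-X^*)$ and the commutator in (6) are bounded. Gronwall's inequality then shows that $G^{\pm1}$ is bounded in each norm $\|m^s\cdot\|$.

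If $Y(t)$ is another path in $\mathfrak g$, the generator of $e^{ikY(t)}$ is
$$\int_0^1e^{ik\tau Y}\dot Ye^{-ik\tau Y}d\tau=\sum_{j<N'}\frac{(\mathrm{ad}\,Y)^j\dot Y}{(j+1)!}+\text{remainder},\qquad \mathrm{ad}\,Y=ik[Y,\cdot].$$
The remainder is an average of conjugates of an element of $\mathcal F^{N'}$, so it is negligible by (6).

We equate the sum to $X(t)$ modulo $\mathcal F^{N'}$ and solve by iteration. The result is the Magnus series, and Duhamel's formula gives $G\approx e^{ikY}$. A piecewise constant path gives
$$e^{ikX}e^{ikX'}\approx e^{ik(X*X')},\tag{7}$$
where $*$ is the Campbell–Hausdorff product of the nilpotent algebra $\mathfrak g$ modulo $\mathcal F^{N'}$. Nothing here requires $k\epsilon$ to be small.

# 2. Perturbation theory

In this chapter we reduce the Dirichlet problem near a polygon to the matrix (4). The averaging over the $q$ vertices is the idea of Refs. [1, 2]. We apply it to the whole transfer operator, taken in scattering form [6], so that the orbital plane need not be fixed.

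Several rigorous theories are related to ours. Lazutkin and Popov–Topalov construct billiard quasimodes on nonresonant tori [7]. Hitrik and Sjöstrand give normal forms near rational tori in two dimensions without a boundary [8]. Anantharaman, Léautaud and Macià describe limiting measures for the disk with a bounded potential by Floquet operators [9], and Macià and Rivière treat stronger perturbations of the torus [10]. None of these gives the resonant levels of a deformed ball.

## 2.1 Waves on the deformed boundary

Let $\chi$ equal 1 near $\alpha$ and be supported in a small neighborhood of it. The waves
$$v^\pm[c]=r^{1-d/2}H^\pm_\Lambda(kr)\,\chi(h\Lambda)c\tag{8}$$
solve the Helmholtz equation exactly for $r>0$. For $|r-1|\le t_0$, with $t_0$ small, they satisfy $\partial_rv^\pm=ikQ^\pm(r)v^\pm$, where
$$Q^\pm(r)=\pm\theta'_\Lambda(kr)-ih\,\partial_r\ln\big(r^{1-d/2}M_\Lambda(kr)\big)\in\Psi .$$

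We need their values on $\partial\Omega$. Drop the sign $\pm$ and put $v_s(t,\omega)=v(1+t+s\rho(\omega),\omega)$, so that $\partial_sv_s=\rho\,\partial_tv_s$. Consider the equation
$$\partial_s\tilde Q=\rho\,\partial_t\tilde Q+ik[\rho,\tilde Q]\tilde Q,\qquad \tilde Q(0,t)=Q(1+t).\tag{9}$$
It determines the Taylor coefficients of $\tilde Q$ in $s$ recursively. They lie in $\Psi$ and have real principal symbols. We retain the powers up to $s^{N'}$.

The defect $e=-ih\,\partial_tv_s-\tilde Qv_s$ vanishes at $s=0$. Differentiating it and using (9), we find
$$(\partial_s-\rho\,\partial_t)e=ik[\rho,\tilde Q]\,e+O(s^{N'})\,v_s .$$
The operator $ik[\rho,\tilde Q]$ is bounded. The $L^2$ energy estimate on the shrinking interval $|t|\le t_0-s\max|\rho|$ therefore gives $\|e\|\le Cs^{N'}\|c\|$. Since $\|\partial_te\|\le CK^2\|c\|$, the trace of $e$ at $t=0$ is negligible for $s\le\epsilon$.

Let $F^\pm$ be the solution at $s=\epsilon$ of
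$$\partial_sF=ik\rho\,\tilde Q^\pm(s,0)F,\qquad F(0)=1.$$
Put $\theta=\theta_\Lambda(k)$ and $g=\theta'_\Lambda(k)^{1/2}$. Away from the support of $\chi$ we continue $g$ as a symbol bounded above and below. By Duhamel's formula, for localized $c$,
$$v^\pm[c]\big|_{\partial\Omega}\approx(2/\pi k)^{1/2}F^\pm g^{-1}e^{\pm i\theta}c .\tag{10}$$

## 2.2 Transfer operator

Define
$$U=-e^{i\theta}Ge^{i\theta},\qquad G=g(F^-)^{-1}F^+g^{-1}.$$
By (10),
$$v^+[c]+v^-[Uc]\approx0\quad\text{on }\partial\Omega .\tag{11}$$
Since $Q^+(1)-Q^-(1)=2g^2$, Sec. 1.3 gives $G\approx e^{ikX}$, with $X\in\mathfrak g$ and $X\in2\epsilon g\rho g+\epsilon^2\Psi$.

Conservation of flux allows us to make $X$ self-adjoint. Apply Green's identity to two solutions (11) in the region between an inner sphere and $\partial\Omega$. The term on $\partial\Omega$ is negligible. By the Wronskian relation, the term on the sphere is $(4i/\pi)(\langle c,c'\rangle-\langle Uc,Uc'\rangle)$. Thus $\langle Gc,Gc'\rangle\approx\langle c,c'\rangle$ for localized vectors.

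Put $2Y=(-X^*)*X$, so that $G^*G\approx e^{2ikY}$. Taking adjoints in the series shows that $Y^*=-Y$. The linear term of $X$ is self-adjoint, so $Y\in\epsilon^2\Psi$.

The choice $c'=(e^{2ikY}-1)c$ shows that this vector is negligible. Because $ikY$ is self-adjoint, the vector $(e^{ikY}-1)c$ is smaller still. We may therefore replace $X$ by $X_1=X*(-Y)$. It satisfies $(-X_1^*)*X_1=0$, which means $X_1^*=X_1$ modulo $\mathcal F^{N'}$.

After renaming, we have
$$U\approx-e^{i\theta}e^{2ikX}e^{i\theta},\qquad X=X^*\in\epsilon g\rho g+\epsilon^2\Psi .\tag{12}$$

## 2.3 Averaging over the polygon

Let $R=e^{-2\pi i(p/q)\Lambda}$. Then $R^q=\pm1$, and the eigenspaces of $R$ are the spaces $\mathcal Y^\nu$. The average
$$\bar E=q^{-1}\sum_{j=0}^{q-1}R^{-j}ER^j$$
commutes with $R$. The principal symbol of $\bar\rho$, also written $\bar\rho$, is the mean of $\rho$ over the vertices of the regular $q$-gon through $x$ in the direction $\xi$.

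By (1),
$$\theta+\pi\tfrac pq\Lambda=\gamma k-\tfrac\pi4+kT,\qquad T=\frac{y^2}{2\gamma}+O(|y|^3+h^2),$$
and $T\in\mathcal F^2$. The symmetric product in (12) has no term with a single bracket. Up to a scalar factor, $R^{1/2}UR^{-1/2}$ is therefore
$$R\exp2ik(T+\epsilon E),\qquad E\in g\rho g+\mathcal F^2,$$
where $R^{1/2}=e^{-\pi i(p/q)\Lambda}$.

Suppose the exponent has been brought to the form $T+\epsilon V+\epsilon E$, where $V=\bar V$ and $E\in\mathcal F^w$ are self-adjoint. Put
$$S=q^{-1}\sum_{j=0}^{q-1}jR^{-j}(E-\bar E)R^j .$$
Then $R^{-1}SR-S=E-\bar E$ and $\bar S=0$. Multiply the operator by $e^{-2ik\epsilon S}$ on the left and by $e^{2ik\epsilon S}$ on the right. By (5) and (7), the new exponent lies in $T+\epsilon(V+\bar E)+\epsilon\mathcal F^{w+1}$.

In the first step, the only new term outside $\epsilon\mathcal F^2$ is a multiple of $\epsilon\,ik[T,S+R^{-1}SR]$. Its average is zero, so it never contributes to $V$.

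Finitely many steps produce a unitary operator $W=R^{-1/2}\prod e^{2ik\epsilon S}$. Both $W$ and $W^{-1}$ preserve localization, and
$$W^{-1}UW\approx e^{2i(A-\pi\nu)}\quad\text{on }\mathcal Y^\nu,\tag{13}$$
$$A(k)=\gamma k-\tfrac\pi4+k(T+\epsilon V),\qquad V=V^*=\bar V\in g\bar\rho g+\mathcal F^2 .\tag{14}$$
Here we used $-R=e^{-2\pi i\nu}$ on $\mathcal Y^\nu$. Neither $W$ nor $A$ depends on the chain.

From now on we continue $T$ away from $y=0$ so that $T+Ch^2$ is comparable to $y^2+h^2$ for all $l$, with $T=y^2/2\gamma$ outside a compact part of $0<h\Lambda<1$. This changes nothing on localized vectors, and it makes the spectrum of $A$ discrete.

## 2.4 Quantization conditions

Let $a_1(k)\le a_2(k)\le\cdots$ be the eigenvalues of $A(k)$ on $\mathcal Y^\nu$. We define the level $k_{\nu i}$ by
$$a_i(k)=\pi\nu .\tag{15}$$

Consider a normalized eigenvector $\psi$ with eigenvalue at most $\gamma k-\pi/4+Ckb^2$. It satisfies
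$$(T+C'b^2)\psi=(O(b^2)-\epsilon V)\psi,$$
where $T+C'b^2$ is comparable to $b^2m^2$. By (6), $\|m^{s+2}\psi\|\le C\|m^s\psi\|$, so $\psi$ is localized. The same identity gives $\|y^2\psi\|\le Cb^2\|\psi\|$ on the span of all such eigenvectors.

On localized vectors $\partial_kA=\gamma+O(b)$. Hence $a_i$ crosses $\pi\nu$ with slope $\gamma+o(1)$, and it does so at most once in a window $|k-k_*|\le CK^{1-\delta}$.

We next compare $A$ with $\mathsf H$ for $|k^2-k_*^2|\le CK^2b^2$. On the range of $P$, Taylor's formula in the variable $k^2$ and Eq. (2) give
$$2k\big[\theta_\mu(k)+\pi\tfrac pq\mu-\pi\nu\big]=g^2\,[k^2-k_*^2+\kappa(\mu)]+O\big(K^2(b^2+y^2)^2\big).$$
On the rest of $\mathcal Y^\nu$, $|y|$ is bounded below, so the diagonal part of $2k(A-\pi\nu)$ is $O(K^2y^4)$. Also $P\bar\rho P=P\rho P$. For $\psi\in\mathcal Y^\nu$ and $\tilde\psi=gP\psi$, Eqs. (6) and (14) now yield
$$\Big|2k\langle\psi,(A-\pi\nu)\psi\rangle-\langle\tilde\psi,(k^2-k_*^2+\mathsf H)\tilde\psi\rangle\Big|\le CK^2\|(b^2+y^2)\psi\|^2 .\tag{16}$$

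Suppose $z_i\le k_*^{2-\delta}$, and choose $b$ by $K^2b^2=1+\lambda+|z_i|$. On the span of the first $i$ eigenvectors of $\mathsf H$, the operator $\kappa=\mathsf H-2\lambda P\rho P$ has norm $O(K^2b^2)$. There the right side of (16) is $O(K^2b^4)\|\psi\|^2$. By the min–max principle,
$$a_i<\pi\nu\quad\text{at}\quad k^2=k_*^2-z_i-C_1K^2b^4,$$
provided $C_1$ is large.

Conversely, if $a_i(k)\le\pi\nu$, apply (16) to the first $i$ eigenvectors of $A$. The map $\psi\mapsto\tilde\psi$ is bounded below on their span, so $k^2-k_*^2+z_i\le CK^2b^4$. Thus (15) has a root, and
$$k_{\nu i}^2=k_*^2-z_i+O\big((1+\lambda+|z_i|)^2K^{-2}\big).\tag{17}$$

## 2.5 Wavefunctions and multiplicities

At $k=k_{\nu i}$, let $\psi_{\nu i}$ be a normalized solution of $A\psi=\pi\nu\psi$. By (13), the vector $c=W\psi_{\nu i}$ satisfies $Uc\approx c$. By (11), the regular Helmholtz solution
$$u_{\nu i}=r^{1-d/2}J_\Lambda(kr)\,\chi(h\Lambda)W\psi_{\nu i}\tag{18}$$
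has negligible boundary values.

Its derivatives are polynomially bounded, so by interpolation these values are negligible in every Sobolev norm. Subtracting an extension of them gives a Dirichlet quasimode with negligible residual. Integration over a fixed inner ball, using (1), shows that
$$\|r^{1-d/2}J_\Lambda(kr)\chi c\|_{L^2(\Omega)}\ge C^{-1}K^{-1/2}\|\chi c\|\quad\text{for all }c.$$

It remains to show that different levels give different eigenvalues. There are $O(K^d)$ levels with $K\le k_*\le2K$. Group them into clusters separated by gaps of at least $K^{-L}$, with $L$ large. Each cluster has diameter $D=O(K^{d-L})$.

Take two vectors $\psi,\psi'$ from one cluster, with levels $k,k'$ and chains $\nu,\nu'$. They satisfy
$$\pi(\nu-\nu')\langle\psi,\psi'\rangle=\langle\psi,[A(k)-A(k')]\psi'\rangle .$$

- If $\nu\ne\nu'$, then $|\nu-\nu'|\ge1/q$, so $\langle\psi,\psi'\rangle=O(D)$.
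- If $\nu=\nu'$ and $k\ne k'$, then $\langle\psi,\partial_kA\,\psi'\rangle=O(D)$, with the derivative taken at any point of the cluster.
- If both labels coincide, we choose the vectors orthogonal for the form $\partial_kA$.

The diagonal values of this form are $\gamma+o(1)$. Consequently a combination of the $\psi_{\nu i}$ of one cluster, with a unit vector of coefficients, has norm at least $K^{-C}$. The exponent $C$ is independent of $L$ and $N'$.

The same holds for the $u_{\nu i}$, because replacing all their wavenumbers by a common one costs only a fixed power of $K$ times $D$.

Now take $N'$ large compared with $L$. Up to negligible errors, the quasimodes of a cluster lie in the Dirichlet spectral subspace within $K^{-L}/3$ of it. The dimension of that subspace is therefore at least the size of the cluster. The windows of different clusters are disjoint, which proves the claim.

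## 2.6 Completeness

Let $u$ be a normalized Dirichlet eigenfunction with wavenumber $k$. In an inner ball it has the expansion $u=r^{1-d/2}J_\Lambda(kr)c_u$, with $\|\chi c_u\|=O(K^{1/2})$.

Apply Green's identity to $u$ and the solution (11), as in the null-field method [11]. Elliptic estimates bound $\partial_nu$ by a power of $K$, so the term on $\partial\Omega$ is negligible. The term on an inner sphere gives
$$\langle\chi c_u,(1-U)c\rangle\approx0\quad\text{for every localized }c.\tag{19}$$

Let $\Pi$ project on the *resonance zone* $|\mu_l-\alpha k|\le C_0K^{1-\delta}$, with $C_0$ any fixed constant. A unit vector $f=\Pi f$ is localized on the scale $b=K^{-\delta}$, and so is $W^{-1}f$. Hence
$$\|(T+\epsilon V)^sW^{-1}f\|=O(K^{-2\delta s})\quad\text{for all }s.$$
Up to a negligible error, $W^{-1}f$ is thus a combination of the $O(K^{d-1})$ eigenvectors $\psi$ on which $T+\epsilon V\le K^{-3\delta/2}$. For each of them, (13) and (19) give
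$$\big(1-e^{2i(a_i-\pi\nu)}\big)\langle\chi c_u,W\psi\rangle\approx0 ,$$
where $\nu$ is the chain of the appropriate class closest to $a_i/\pi$.

If $|a_i-\pi\nu|\le K^{-N-1}$, then $k$ lies within $K^{-N}$ of a root $k_{\nu i}$. By (16) with $b=K^{-3\delta/4}$, this root has $z_i=O(K^{2-3\delta/2})$, so it is one of our levels. Otherwise $\langle\chi c_u,W\psi\rangle$ is negligible.

We have proved the following.

**Theorem 1.** *Let $d\ge2$, $N>0$, $K$ large and $0\le\epsilon\le K^{-2\delta}$. Consider all chains with $K\le k_*\le2K$ and all $i$ with $z_i\le k_*^{2-\delta}$. Carried to a finite order, the construction above gives levels $k_{\nu i}$ with these properties.*

*(a) They satisfy Eq. (17).*

*(b) The pairs $(\nu,i)$ can be assigned to distinct Dirichlet eigenvalues of $\Omega$, counted with multiplicity, whose wavenumbers are within $K^{-N}$ of $k_{\nu i}$. After a negligible boundary correction, the functions (18) are quasimodes with relative residual $O(K^{-N})$.*

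*(c) Let a normalized eigenfunction have wavenumber in $[1.1K,1.9K]$, farther than $K^{-N}$ from every $k_{\nu i}$. Then $\|\Pi c_u\|=O(K^{-N})$.*

## 2.7 Comments and discussion

**The circle.** For $d=2$, keep only the first term of (3). Then $\mathsf H$ becomes the Schrödinger operator of Ref. [1], Sec. 2.2.3, with potential $2\lambda\bar\rho$. That approximation drops energies of order $k^2\epsilon^{3/2}$. With the exact Bessel zeros retained, the error for $z_i=O(1+\lambda)$ falls to $O(k^2\epsilon^2+k^{-2})$. Condition (15) is more accurate than the mean spacing in every dimension and throughout the range of $\epsilon$.

**Localization.** Let $\lambda\to\infty$. Since $\kappa\ge0$, Gårding's inequality gives $z_1\ge2\lambda(\min\bar\rho-o(1))$.

For the opposite bound, take a fixed pseudodifferential operator $\Phi$ that commutes with $R$ and has a nonzero symbol supported where $\bar\rho<\min\bar\rho+\varepsilon$. Choose a unit vector $Y\in\mathcal Y_l$, with $l$ in the chain, $|\mu_l-\mu_*|\le q$ and $\|\Phi Y\|$ bounded below. In the state $P\Phi Y$, the mean of $\kappa$ is bounded and that of $\bar\rho$ is at most $\min\bar\rho+\varepsilon+o(1)$. Therefore
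$$z_1=2\lambda(\min\bar\rho+o(1)).$$

For levels with $z_i=z_1+o(\lambda)$, Eq. (16) forces the mean of $\bar\rho$ in $\psi_{\nu i}$ to approach its minimum. These surface of section functions concentrate on the polygons that minimize $\bar\rho$. For $d\ge3$, the deformation thus selects the plane of the polygon as well as its vertices.

# 3. Born–Oppenheimer approximation for the orbital plane

We now diagonalize $\mathsf H$ for $\lambda\le\lambda_0$, where $\lambda_0$ is an arbitrary constant. This is the regime in which resonant mixing sets in. In this chapter $h=1/K$.

An isolated multiplet is split by the great-circle average of the perturbation. This is Weinstein's result [12], and Dahlen and Henson quantized the resulting precession for the Earth's normal modes [13]. Perturbation series for nearly spherical resonators likewise assume weak coupling between multiplets, and otherwise call for quasidegenerate diagonalization [14]. Trace formulas for the deformed sphere [15] describe the smoothed spectrum.

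Here the coupling is comparable to the separation of the multiplets. We use the adiabatic method for multicomponent waves [16]. The counting of levels in adiabatic bands is familiar from molecular spectra [17].

## 3.1 Hill equation on a great circle

For a multiplet of the chain put $\eta_l=\mu_l-\mu_*$. Let $\phi$ be arclength on an oriented great circle $\Gamma$, let $D=-i\partial_\phi$, and let $\langle\cdot\rangle$ denote the mean over $\Gamma$. On $2\pi/q$-periodic functions consider
$$\mathsf H_\Gamma=\gamma^{-2}(D+\eta_l)^2+2\lambda\bar\rho .\tag{20}$$
We assume that, for a fixed $\tau>0$,
$$\operatorname{dist}(2\eta_l/q,\mathbb Z)\ge\tau .\tag{21}$$

This condition is the same for all members of a chain. The number $\pi\cot(\pi p/q)$ is irrational, since the cotangent is algebraic and nonzero. By the formula for $\mu_*$ and Weyl's equidistribution theorem, (21) excludes an asymptotic fraction $2\tau$ of the chains.

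Under (21), every eigenvalue of (20) is simple. Indeed, if $\varphi$ is an eigenfunction, then $e^{i\eta_l\phi}\varphi$ solves a real second-order equation and has a nonreal Floquet multiplier. Its complex conjugate is a second solution with a different multiplier, which leaves no room for another eigenfunction.

Let $E_l(\Gamma)$ be the eigenvalue that equals $\eta_l^2/\gamma^2$ at $\lambda=0$, where its eigenfunction is 1. Continue this eigenfunction in $\lambda$ by $\partial_\lambda\varphi=(\partial_\lambda\pi_l)\varphi$, where $\pi_l$ is the eigenprojector.

The prescription does not refer to an origin on $\Gamma$. It therefore defines a smooth function $\varphi_l$ on the unit cotangent bundle of $\mathbb S$, with $\langle|\varphi_l|^2\rangle=1$. We extend $\varphi_l$, $E_l$ and $\bar\rho$ homogeneously of degree zero.

## 3.2 Band operator

We use classical pseudodifferential operators and their subprincipal symbols [5]. With $\{f,f'\}=\partial_\xi f\cdot\partial_xf'-\partial_xf\cdot\partial_\xi f'$, the subprincipal symbol of a product contains the term $\{f,f'\}/2i$. The operators $\Lambda$ and $\bar\rho$ have zero subprincipal symbol. The map $\mathcal D=[\Lambda,\cdot]$ acts as $D$ on both the principal and the subprincipal symbol.

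Take $l$ with $\eta_l$ bounded, and seek states $\Phi Y$ with $Y\in\mathcal Y_l$ and $\Phi$ of order zero commuting with $R$. We have
$$(\Lambda-\mu_*)\Phi Y=\big((\mathcal D+\eta_l)\Phi\big)Y .$$
The components of $\Phi Y$ decay faster than any power of their distance from $l$. By (3), the relation
$$\mathsf HP\Phi Y=P\Phi BY+O(h^2)\|Y\|\tag{22}$$
will hold if, modulo operators of order $-2$,
$$\gamma^{-2}(\mathcal D+\eta_l)^2\Phi+\kappa_3\big((\mathcal D+\eta_l)^3\Phi\big)\Lambda^{-1}+2\lambda\bar\rho\,\Phi=\Phi B,\qquad[B,\Lambda]=0 .$$

Give $\Phi$ and $B$ the principal symbols $\varphi_l$ and $E_l$. The equation then holds at order zero. If their subprincipal symbols are $\varphi'$ and $\beta$, the next order reads, on $|\xi|=1$,
$$(\mathsf H_\Gamma-E_l)\varphi'=\beta\varphi_l-\kappa_3(D+\eta_l)^3\varphi_l-\frac1{2i}\{2\lambda\bar\rho+E_l,\varphi_l\}.$$
Orthogonality of the right side to $\varphi_l$ fixes $\beta(\Gamma)$. The reduced resolvent of the simple eigenvalue then gives a smooth $\varphi'$.

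We choose operators with these symbols, and average $\Phi$ over $R$ and $B$ over $e^{it\Lambda}$. This imposes the commutation relations without changing either symbol.

On $\mathcal Y_l$ we have $P_l\Phi^*\Phi=1+G_1$, where $G_1$ has order $-1$ and commutes with $\Lambda$. By (22), $(1+G_1)B$ is Hermitian up to $O(h^2)$. Since $G_1B-B^*G_1$ has order $-2$, it follows that $B-B^*=O(h^2)$ on $\mathcal Y_l$.

We may thus replace $B$ by its Hermitian part $B_l$. Its principal symbol is $E_l$ and its subprincipal symbol is
$$\beta_l=\kappa_3\big\langle\varphi_l^*(D+\eta_l)^3\varphi_l\big\rangle+\tfrac12\operatorname{Im}\big\langle\varphi_l^*\{2\lambda\bar\rho+E_l,\varphi_l\}\big\rangle .\tag{23}$$
The second term contains the Berry phase. We write $\Phi_l$ for the corresponding $\Phi$.

## 3.3 Counting the levels

For $l'$ in the chain, the functions $e^{i(l-l')\phi}\varphi_l$ form an orthonormal eigenbasis of (20) with parameter $\eta_{l'}$, as $l$ runs through its class modulo $q$. This holds because the eigenvalues never cross as $\lambda$ varies.

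Let $\mathcal W$ be the row of operators $P\Phi_lP_l$ with $|\eta_l|\le L$, and let $\mathcal B=\bigoplus B_l|_{\mathcal Y_l}$. The block $P_{l'}\Phi_{l'}^*\Phi_lP_l$ is the restriction of one Fourier component of $\Phi_{l'}^*\Phi_l$ under conjugation by $e^{it\Lambda}$. Its principal symbol is a scalar product of two of the basis functions. Hence
$$\mathcal G\equiv\mathcal W^*\mathcal W=1+O(h).$$

By (22), $\mathcal G\mathcal B$ is Hermitian up to $O(h^2)$, so $[\mathcal G,\mathcal B]=O(h^2)$. The power series of $\mathcal G^{-1/2}$ gives the same bound for $[\mathcal G^{-1/2},\mathcal B]$. The isometry $\mathcal W\mathcal G^{-1/2}$ therefore intertwines $\mathcal B$ and $\mathsf H$ up to $O(h^2)$. With this error, $\mathsf H$ is the direct sum of $\mathcal B$ and its compression to the complement of the range of $\mathcal W$.

We show that this complement carries no low levels. On $\mathcal Y_{l'}$, the operator $P_{l'}\mathcal W\mathcal W^*$ has principal symbol
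$$\sum_{|\eta_l|\le L}\big|\langle e^{i(l-l')\phi}\varphi_l\rangle\big|^2 .$$
By Parseval's identity this tends to 1 as $L\to\infty$. The convergence is uniform, since the omitted eigenvalues tend to infinity uniformly. Every fixed number of central multiplets thus lies arbitrarily close to the range of $\mathcal W$, once $L$ and then $K$ are large.

On the other hand, $\kappa\ge\eta^2/C$. A unit vector with $\langle\psi,\mathsf H\psi\rangle\le z_0+1$ has at least half its weight on a fixed number of central multiplets. It cannot be orthogonal to that range. The min–max principle and Theorem 1 now give the result.

**Theorem 2.** *Fix $\lambda_0$, $\tau$ and $z_0$, and let $\lambda\le\lambda_0$ and (21) hold. For $L$ and then $K$ sufficiently large, the eigenvalues $z_i\le z_0$ of $\mathsf H$ agree, in order and within $O(K^{-2})$, with those of*
$$\bigoplus_{|\eta_l|\le L}B_l|_{\mathcal Y_l}.$$
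*Each central multiplet thus becomes a band of exactly $\dim\mathcal Y_l$ levels, with symbols $E_l$ and $\beta_l$. Each eigenvalue $z\le z_0$ of a band gives its own Dirichlet eigenvalue $k_*^2-z+O(K^{-2})$.*

The energy ranges of different bands are allowed to overlap.

## 3.4 Quantization conditions in three dimensions

For $d=3$, label $\Gamma$ by its unit normal $\hat n$. Then $E_l$ and $\beta_l$ are functions on a sphere whose symplectic form is the solid angle.

We use the regular Bohr–Sommerfeld theorem [18]. Suppose two commuting self-adjoint semiclassical operators on a compact surface have principal symbols $p_j$ and subprincipal symbols $r_j$. Near a regular value with compact fibre, their joint eigenvalues are given, with multiplicity and up to $O(\hbar^2)$, by the invariant tori on whose cycles
$$\hbar^{-1}\oint\xi\,dx+\oint\varkappa+\frac\pi2\operatorname{ind}\in2\pi\mathbb Z .$$
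Here $\operatorname{ind}$ is the Maslov index, and the closed form $\varkappa$ takes the value $-r_j$ on the Hamiltonian field of $p_j$.

Apply this to $\hbar\Lambda$ and $B_l$, with $\hbar=1/(l+\frac12)$. A torus is the union of the great circles over one component of the curve $E_l=z$. The condition along a great circle is already satisfied.

For the second cycle, take the boundary of a lift of the disk that this component bounds on the side $E_l<z$. By Stokes' theorem its action is the solid angle $\mathcal S$ of the disk. Its subprincipal integral is $-\oint\beta_l\,dt$, taken over one period of precession.

The Maslov index does not change under isotopy of the curve. It can be read off from the operator $L_z\Lambda^{-1}$, with eigenvalues $j/(l+\frac12)$, and equals 2 modulo 4. Thus
$$(l+\tfrac12)\,\mathcal S-\oint\beta_l\,dt\in2\pi(\mathbb Z+\tfrac12).$$
Adding $\hbar\beta_l$ to $E_l$ changes the enclosed solid angle by $-\hbar\oint\beta_l\,dt+O(\hbar^2)$. We arrive at the following rule.

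**Theorem 3.** *Let $d=3$ in Theorem 2. Let $I$ be a compact interval of regular values of $E_l$ for all $(\lambda,\eta_l)$ in a compact set of parameters. Up to $O(K^{-2})$, the levels $z$ of the band in $I$ are those for which a component of the curve*
$$E_l(\hat n)+\frac{\beta_l(\hat n)}{l+\frac12}=z$$
*encloses the solid angle*
$$\mathcal S=2\pi\,\frac{s+\frac12}{l+\frac12},\qquad s\in\mathbb Z .\tag{24}$$
*Each such component gives one Dirichlet eigenvalue $k_*^2-z+O(K^{-2})$.*

The three quantum numbers are $\nu$, $l$ and $s$. The mean spacing of all Dirichlet eigenvalues is asymptotically $3\pi/k$, so the error is $O(1/k)$ times that spacing.

As $\lambda\to0$ we have $E_l=\eta_l^2/\gamma^2+2\lambda\langle\rho\rangle+O(\lambda^2)$. To leading order, (24) then reduces to the isolated-multiplet rule of Ref. [13].

## 3.5 Example: tetrahedral deformation

Take $\rho=\omega_1\omega_2\omega_3$ and the triangles $(p,q)=(1,3)$. Since $\rho$ is odd, first-order perturbation theory within one multiplet gives no splitting.

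Along a great circle, $\omega_j$ is a cosine of amplitude $(1-n_j^2)^{1/2}$. The average over three vertices keeps only the third harmonic of the product:
$$\bar\rho=\mathcal A(\hat n)\cos(3\phi-\phi_0),\qquad \mathcal A=\tfrac14\prod_{j=1}^3(1-n_j^2)^{1/2}.$$
With $\gamma^2=3/4$ and $2x=3\phi-\phi_0$, Eq. (20) becomes Mathieu's equation. Let $\mathsf a(\zeta,Q)$ be the characteristic value of $-\partial_x^2+2Q\cos2x$ of noninteger order $\zeta$, so that $\mathsf a(\zeta,0)=\zeta^2$. Then
$$E_l(\hat n)=3\,\mathsf a\Big(\tfrac23\eta_l,\ \tfrac13\lambda\mathcal A(\hat n)\Big).$$
This function is not constant for $\lambda>0$. At fixed $\lambda>0$, each central multiplet therefore spreads over an energy interval of order one, which is of order $k$ mean spacings.

## 3.6 Classical interpretation

The two-dimensional theory places a librational state in a well of $\bar\rho$. In three dimensions one would like to follow that well as the plane precesses. This cannot be done over all planes.

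The oriented inscribed $q$-gons form a circle bundle over the sphere of normals, with Euler number $\pm2q$. Such a bundle has no continuous section. Hence no deformation admits a continuous choice of one well in every plane. In the example, the well disappears at the six normals along the coordinate axes.

The Floquet labelling avoids this obstruction. Under (21), the eigenvalue $E_l$ remains simple even where the well disappears, and this is why the bands exist globally.

# 4. Summary

For a smoothly deformed ball in any dimension, we reduced the Dirichlet problem near any polygon resonance to the self-adjoint condition (15). The reduction holds to all orders for $\epsilon\le k^{-2\delta}$, respects multiplicities, and is complete in the resonance zone. Its leading form is the explicit matrix (4). For bounded $k^2\epsilon$ the levels of this matrix form Hill bands, and in three dimensions they obey the solid-angle rule (24).

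The results have these limits.

- The boundary must be smooth, so the short stadium of Ref. [1] is not covered.
- The resonance $(p,q)$ is fixed, and diameters and grazing rays are excluded.
- The functions (18) are quasimodes. A nearly coincident level could still mix with them.
- The band description requires bounded $k^2\epsilon$ and condition (21), and rule (24) requires regular level curves. For large $k^2\epsilon$ we have Theorem 1 and the localization of Sec. 2.7, but no closed formula for individual levels.
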